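\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\score}{score}

\title{Complexity of Cluster Editing on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the complexity of \textsc{Cluster Editing}, also known as correlation clustering, on interval graphs: it is NP-complete. This remains true for every fixed number $p \geq 3$ of clusters, for all fixed positive costs of deleting and inserting an edge, and for intervals of at most seven different lengths.
\end{abstract}

\section{Introduction}

\textsc{Cluster Editing} asks for the smallest number of edge deletions and insertions that turn a given graph into a disjoint union of cliques. These cliques are called \emph{clusters}. The problem is one of the basic models of clustering. It is used in the analysis of gene expression data \cite{bendor}, and in machine learning it is known as \emph{correlation clustering} \cite{bansal}. It is NP-complete \cite{krivanek, bansal, shamir} and APX-hard \cite{charikar}. It stays NP-complete on graphs of maximum degree six \cite{komusiewicz}, on cographs \cite{lafond}, and when the number of clusters is any fixed $p \geq 2$ \cite{shamir}. For a fixed number of clusters there is a polynomial time approximation scheme \cite{giotis}. Exact polynomial time algorithms are known for only a few graph classes, notably unit interval graphs \cite{mannaa} and trivially perfect graphs \cite{lafond}.

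Both of these classes consist of interval graphs. Interval graphs are a natural setting for clustering, since they arise whenever the data are time periods or segments of a genome and similarity means overlap. Their linear structure makes many partition problems easy. An example is \textsc{Cluster Deletion}, the variant in which insertions are forbidden. It was first solved on unit interval graphs \cite{bonomo}, and Konstantinidis and Papadopoulos \cite{konstantinidis} later gave a polynomial time algorithm for all interval graphs. An important exception is \textsc{Max Cut}. Adhikary, Bose, Mukherjee and Roy \cite{adhikary} proved that it is NP-complete on interval graphs, and de Figueiredo, de Melo, Oliveira and Silva \cite{figueiredo} showed that four interval lengths suffice for this.

To the best of our knowledge, the complexity of \textsc{Cluster Editing} on interval graphs has been open since Mannaa \cite{mannaa} solved the unit interval case in 2010. The hardness proof for cographs does not apply, as its graphs contain induced cycles of length four. We prove that \textsc{Cluster Editing} is NP-complete on interval graphs. The proof works for every fixed number $p \geq 3$ of clusters, whereas on cographs each fixed $p$ gives a polynomial time solvable problem \cite{lafond}. It needs only seven interval lengths, so Mannaa's algorithm does not extend to every bounded number of lengths unless $\mathrm{P} = \mathrm{NP}$. It also allows deletions and insertions to have any fixed positive costs. Thus the tractability of \textsc{Cluster Deletion} on interval graphs is lost as soon as insertions are allowed at a fixed price, however high.

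The plan of our reduction is taken from \cite{adhikary}. Heavy gadgets with two states are placed along the line, and light \emph{link intervals} join them. A link reads the states of the gadgets at its two ends. The gadgets that it passes over are balanced and do not influence it, and the intersections among links are too few to matter. However, the gadgets of \cite{adhikary} rely on a partition into two parts in which adjacent vertices prefer to be separated. In our problem adjacent vertices prefer to stay together, and the number of parts is not given. We therefore need two new ingredients. The first is a system of \emph{frames} and \emph{pins}, which forces exactly three clusters and lets us prescribe the preferences of all other intervals among them. The second is a balanced gadget with two states that uses all three clusters. Large cliques were used to fix the clusters in advance in \cite{lafond}, and the idea of simulating \textsc{Max Cut} by a minimum cut problem with three parts goes back to Dahlhaus et al.\ \cite{dahlhaus}.

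\section{Preliminaries}

All graphs are finite and simple, and all intervals are closed. An \emph{interval graph} has one vertex for each member of a finite family of intervals, and two vertices are adjacent exactly when their intervals meet. Its \emph{interval count} is the least number of different lengths in such a family. In \textsc{Max Cut} we are given a graph and an integer $k$, and we ask if the vertices can be split into two sides with at least $k$ edges between the sides. The only earlier result that our proofs need is that \textsc{Max Cut} is NP-complete on cubic graphs \cite{berman}.

Throughout the paper, $\alpha$ and $\beta$ are fixed positive integers and $\gamma = \alpha + \beta$. A \emph{clustering} of a graph is a partition of its vertex set into nonempty clusters. Its \emph{cost} is $\alpha$ times the number of edges between different clusters, plus $\beta$ times the number of nonadjacent pairs inside clusters. The problem $(\alpha,\beta)$-\textsc{Cluster Editing} asks if a given graph has a clustering whose cost is at most a given integer. The case $\alpha = \beta = 1$ is \textsc{Cluster Editing}. Up to scaling, the general case is the \textsc{LambdaCC} objective of Veldt, Gleich and Wirth \cite{veldt} with $\lambda = \beta/\gamma$.

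For distinct vertices $u$ and $v$, let $\sigma(u,v) = \alpha$ if they are adjacent and $\sigma(u,v) = -\beta$ otherwise. The \emph{score} of a clustering is the sum of $\sigma(u,v)$ over all unordered pairs that lie in a common cluster. In a graph with edge set $E$, the cost equals $\alpha|E|$ minus the score. Hence a clustering is \emph{optimal}, that is, of minimum cost, if and only if it has maximum score. The following fact is well known for $\alpha = \beta$ (see Guo \cite{guo}), and we include the short proof.

\begin{lemma} \label{lem:twins}
In an optimal clustering, two vertices with the same closed neighbourhood lie in the same cluster.
\end{lemma}

\begin{proof}
Suppose that two such vertices $u$ and $v$ lie in different clusters $C$ and $C'$. Write $\sigma(u,X)$ for $\sum_{y \in X} \sigma(u,y)$. Moving $u$ to $C'$ changes the score by $\sigma(u,C') - \sigma(u, C \setminus \{u\})$. Moving $v$ to $C$ instead changes it by $\sigma(v,C) - \sigma(v, C' \setminus \{v\})$. We have $\sigma(u,C') = \alpha + \sigma(v, C' \setminus \{v\})$ and $\sigma(v,C) = \alpha + \sigma(u, C \setminus \{u\})$. So the two changes add up to $2\alpha$, and one of the moves increases the score.
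\end{proof}

We shall describe an unweighted interval graph by intervals with positive integer \emph{weights}. An interval $I$ of weight $w(I)$ stands for $w(I)$ identical copies. By Lemma \ref{lem:twins}, an optimal clustering never separates these copies, so we regard clusters as sets of weighted intervals. For a set $X$ of weighted intervals, $w(X)$ is its total weight. The \emph{affinity} of an interval $I \notin X$ to $X$ is
\[
\aff(I,X) = \sum_{J \in X} w(J)\,\sigma(I,J) = \gamma\, w(\{J \in X : J \cap I \neq \emptyset\}) - \beta\, w(X).
\]
Note that $|\aff(I,X)| \leq \gamma\, w(X)$. Moving $I$ from its cluster $C$ to another cluster $C'$ changes the score by
\[
w(I)\,\bigl(\aff(I,C') - \aff(I, C \setminus \{I\})\bigr).
\]

\section{NP-Completeness}

We give a reduction from \textsc{Max Cut} to $(\alpha,\beta)$-\textsc{Cluster Editing} on interval graphs. The three clusters that the construction forces will correspond to the \emph{colours} $1$, $2$ and $3$.

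\subsection{Construction of the Reduction Graph} \label{sec:construction}

Let $(G,k)$ be an instance of \textsc{Max Cut}, where $G = (V,E)$, $V = \{1, \ldots, n\}$, $|E| = m$ and $1 \leq k \leq m$. When we write an edge as $uv$, we assume that $u < v$. The interval graph $G' = (V',E')$ is given by the following weighted intervals.

\begin{enumerate}
\item Let $W = 16nm^2$. For each $v \in V$, the \emph{gadget} $\mathcal{G}(v)$ consists of six \emph{blocks}
\[
B(v,s) = [\,13(v-1) + 2s - 2,\ 13(v-1) + 2s\,], \qquad s = 1, \ldots, 6,
\]
each of weight $W$. Consecutive blocks of a gadget share an endpoint, and no other two blocks meet. We call $B(v,1)$ and $B(v,6)$ the \emph{end blocks} of the gadget.

\item For each edge $uv$, we add the \emph{link}
\[
[\,13(u-1) + 3,\ 13(v-1) + 1\,]
\]
of weight $1$ (see Fig.~\ref{fig:link}). The blocks that it meets are $B(v,1)$ and all blocks of $\mathcal{G}(u), \ldots, \mathcal{G}(v-1)$ except $B(u,1)$.

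Blocks and links are called \emph{inner intervals}. Their total weight is $Z = 6nW + m$. We put $x = 13n$. Every inner interval $I$ lies in $[0,x]$, and its right endpoint $r(I)$ belongs to $\{1, \ldots, x-1\}$.

\item We define two \emph{patterns} of colours,
\[
\pi = (1,3,3,2,2,1) \qquad \text{and} \qquad \pi' = (2,2,1,1,3,3).
\]
Each pattern uses every colour exactly twice. The \emph{list} of the block $B(v,s)$ is $\{\pi_s, \pi'_s\}$, and the list of every link is $\{1,2\}$.

For each colour $j$ and each $t \in \{0, \ldots, x\}$, we define a \emph{bonus}
\[
h_j(t) =
\begin{cases}
Z + 1 + W/2 & \text{if $j = 1$ and $t$ is the right endpoint of an end block,}\\
Z + 1 & \text{otherwise, if $t = r(I)$ for an inner $I$ with $j$ in its list,}\\
0 & \text{in all other cases.}
\end{cases}
\]
Two different inner intervals have the same right endpoint only if both are links, and then they have the same list. Hence $h_j(r(I)) = 0$ whenever $j$ is not in the list of $I$. Let $H = 2Z$. Then $0 \leq h_j(t) < H$ and $h_j(0) = h_j(x) = 0$.

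\item Let $x_1 = 64x$, $x_2 = 16x$, $x_3 = 4x$ and $Q = \gamma(xH + Z)$. The \emph{pins} of colour $j$ are the intervals
\[
P(j,t) = [\,t,\ t + 2x_j\,], \qquad t = 0, \ldots, x.
\]
The pin $P(j,0)$ has weight $Q$. For $t \geq 1$, the pin $P(j,t)$ has weight $H + h_j(t) - h_j(t-1)$, which is positive. These weights satisfy
\begin{equation} \label{eq:pins}
w(P(j,0)) + \cdots + w(P(j,t)) = Q + tH + h_j(t).
\end{equation}
In particular, the pins of each colour have total weight $Q + xH$.

\item For each colour $j$, the \emph{frame} $F_j$ consists of the four intervals below (see Fig.~\ref{fig:frame}). The integer $U_j$ is fixed in the next step.
\[
\begin{array}{l@{\qquad}l}
A_j = [\,-x_j - 2,\ -x_j\,], & w(A_j) = 2\alpha\gamma\, U_j,\\[2pt]
A'_j = [\,x_j,\ x_j + 2\,], & w(A'_j) = 2\alpha\gamma\, U_j,\\[2pt]
M_j = [\,-x_j,\ x_j\,], & w(M_j) = (4\beta\gamma - 1)\, U_j,\\[2pt]
N_j = [\,x - 2x_j,\ x\,], & w(N_j) = U_j.
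\end{array}
\]
The only disjoint pairs in $F_j$ are $\{A_j, A'_j\}$ and $\{N_j, A'_j\}$. We have $w(F_j) = 4\gamma^2 U_j$ and
\begin{equation} \label{eq:balance}
\alpha\,\bigl(w(M_j) + w(N_j)\bigr) = \beta\,\bigl(w(A_j) + w(A'_j)\bigr).
\end{equation}

\item For $j = 3, 2, 1$ in this order, let $T_j$ be the total weight of the inner intervals, the pins of all colours and the frames $F_i$ with $i > j$. We set
\[
U_j = 5\gamma^2\, T_j.
\]
Thus $U_1 > U_2 > U_3$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.42cm, y=0.55cm]
\foreach \off/\nm in {0/u, 19/v} {
  \foreach \s/\hh/\lab in {1/0.3/{1|2}, 2/0/{3|2}, 3/0.3/{3|1}, 4/0/{2|1}, 5/0.3/{2|3}, 6/0/{1|3}} {
    \draw[very thick] (\off+2*\s-2,\hh) -- (\off+2*\s,\hh);
    \node at (\off+2*\s-1,0.9) {\scriptsize $\lab$};
  }
  \node at (\off+6,2) {$\mathcal{G}(\nm)$};
}
\node at (15.5,0.15) {$\cdots$};
\draw (3,-0.8) -- (20,-0.8) node[midway, below] {\small link of $uv$};
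\end{tikzpicture}
\caption{Two gadgets and a link. The label of the $s$-th block is $\pi_s | \pi'_s$.}
\label{fig:link}
\end{figure}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.58cm, y=0.58cm]
\fill[gray!20] (0,-2.6) rectangle (2,1.3);
\node at (1,1.8) {\small $[0,x]$};
\draw[very thick] (-6,0.5) -- (-5,0.5) node[midway, above] {\small $A_j$};
\draw[very thick] (5,0.5) -- (6,0.5) node[midway, above] {\small $A'_j$};
\draw[very thick] (-5,0) -- (5,0) node[near start, above] {\small $M_j$};
\draw[very thick] (-8,-1) -- (2,-1) node[near start, below] {\small $N_j$};
\draw (1,-2) -- (11,-2) node[near end, above] {\small $P(j,t)$};
\end{tikzpicture}
\caption{The frame $F_j$ and a pin of colour $j$ (not to scale). All inner intervals lie in the shaded region.}
\label{fig:frame}
\end{figure}

We have $Z = O(n^2m^2)$ and $T_3 = Z + 3(Q + xH) = O(n^3m^2)$. Each frame multiplies the total weight by $1 + 20\gamma^4$. Therefore $G'$ has $(1 + 20\gamma^4)^3\, T_3 = O(n^3m^2)$ vertices and can be built in polynomial time.

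\subsection{Properties of the Reduction Graph} \label{sec:properties}

We determine the structure of an optimal clustering of $G'$, starting with the frames and ending with the links. We first compute the affinities to a whole frame.

\begin{lemma} \label{lem:affinity}
Let $i$ and $j$ be colours.
\begin{enumerate}
\item[(a)] If $I$ is an inner interval, then $\aff(I,F_i) = 0$.
\item[(b)] If $i < j$ and $I$ is $A_j$, $M_j$, $N_j$ or a pin of colour $j$, then $\aff(I,F_i) = 0$.
\item[(c)] If $i < j$, then $\aff(A'_j, F_i) = -\gamma\, U_i$.
\item[(d)] If $i \geq j$ and $P$ is a pin of colour $j$, then $\aff(P,F_i) = \gamma\, w(A'_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals of $F_j$ and the pins of colour $j$ lie in $[-2x_j, 3x_j]$. For $i < j$ we have $x_i \geq 4x_j$, so all of them lie strictly between $A_i$ and $A'_i$. The inner intervals lie strictly between $A_i$ and $A'_i$ for every $i$.

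In (a) and (b), the interval $I$ also contains a point of $[-x_i, x] = M_i \cap N_i$. Hence it meets $M_i$ and $N_i$ and misses $A_i$ and $A'_i$. Its affinity to $F_i$ is zero by (\ref{eq:balance}).

In (c), the interval $A'_j$ lies to the right of $x$, so it meets $M_i$ only. Compared with the previous case, the affinity drops by $\gamma\, w(N_i) = \gamma\, U_i$.

In (d), the pin lies in $[0,\infty)$ and contains $[x, 2x_j]$, which contains $x$ and $x_i$. So it meets $M_i$, $N_i$ and $A'_i$ and misses $A_i$. Compared with (a), the affinity rises by $\gamma\, w(A'_i)$.
\end{proof}

By Lemma \ref{lem:affinity}, no interval of a lighter frame is attracted by a heavier frame, and one of them is repelled. We use this to show that the frames determine three different clusters.

\begin{lemma} \label{lem:frames}
Every optimal clustering of $G'$ has three distinct clusters $C_1$, $C_2$, $C_3$ such that $F_j \subseteq C_j$ for each $j$.
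\end{lemma}

\begin{proof}
We treat $j = 1, 2, 3$ in turn. Assume that the frames $F_i$ with $i < j$ are contained in distinct clusters $C_i$. Take the four intervals of $F_j$ out of their clusters and let them form one new cluster. The score changes by $\Delta_1 + \Delta_2 + \Delta_3$. Here $\Delta_1$ comes from the pairs within $F_j$, $\Delta_2$ from the pairs between $F_j$ and the frames $F_i$ with $i < j$, and $\Delta_3$ from the pairs between $F_j$ and all remaining intervals.

Let $Y$ be the set of intervals of $F_j$ that were not in the cluster of $M_j$. Each $I \in Y$ is now joined with $M_j$, which gains $\alpha\, w(I)\, w(M_j)$. Every newly joined disjoint pair has a member in $Y$, and we charge the loss from the pair to such a member. The intervals of $F_j$ that are disjoint from a given $I \in F_j$ have total weight at most $(2\alpha\gamma + 1)U_j$. Since
\[
\alpha(4\beta\gamma - 1) - \beta(2\alpha\gamma + 1) = \gamma(2\alpha\beta - 1) \geq \gamma,
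\]
we get $\Delta_1 \geq \gamma\, U_j\, w(Y)$. Thus $\Delta_1 \geq 0$, and $\Delta_1 \geq \gamma\, U_j^2$ if $Y \neq \emptyset$.

Next, $\Delta_2$ is the sum of $-w(I)\aff(I,F_i)$ over all $i < j$ and all $I \in F_j \cap C_i$. By Lemma \ref{lem:affinity}(b) and (c), we have $\Delta_2 \geq 0$. Moreover, if $A'_j \in C_i$ for some $i < j$, then $\Delta_2 \geq \gamma\, U_i\, w(A'_j) \geq \gamma\, U_j^2$.

The remaining intervals have total weight $T_j$, so
\[
|\Delta_3| \leq \gamma\, w(F_j)\, T_j = 4\gamma^3\, U_j T_j = \tfrac{4}{5}\,\gamma\, U_j^2.
\]
As the clustering is optimal, the score cannot have increased. It follows that $Y = \emptyset$ and that $A'_j \notin C_i$ for all $i < j$. Hence $F_j$ is contained in a single cluster $C_j$, which differs from the earlier ones.
\end{proof}

From now on, $C_1$, $C_2$ and $C_3$ denote the clusters given by Lemma \ref{lem:frames}. A pin reaches $A'_j$ for its own colour $j$, but it stops before $A'_i$ for every heavier frame $F_i$. This decides its cluster.

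\begin{lemma} \label{lem:pins}
In an optimal clustering of $G'$, every pin of colour $j$ lies in $C_j$.
\end{lemma}

\begin{proof}
Suppose that a pin $P$ of colour $j$ lies in a cluster $C \neq C_j$. We estimate the difference $\aff(P,C_j) - \aff(P, C \setminus \{P\})$. By Lemma \ref{lem:affinity}(d), the frame $F_j$ contributes $\gamma\, w(A'_j) > \gamma\, T_j$. By Lemma \ref{lem:frames}, the cluster $C$ contains either no frame interval or exactly one whole frame $F_i$, where $i \neq j$. If $i < j$, then $\aff(P,F_i) = 0$. If $i > j$, then $\aff(P,F_i) = \gamma\, w(A'_i) \leq \gamma(T_j - T_3)$. The pins and inner intervals in $C_j \cup C$ have total weight at most $T_3$, so they contribute at least $-\gamma\, T_3$. The difference is therefore greater than
\[
\gamma\, T_j - \gamma(T_j - T_3) - \gamma\, T_3 = 0.
\]
Moving $P$ to $C_j$ would increase the score, a contradiction.
\end{proof}

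Let $K_j$ consist of $F_j$ and the pins of colour $j$. A \emph{list colouring} $c$ gives each inner interval a colour from its list. It defines a clustering $\mathcal{C}(c)$ with three clusters, where the $j$-th cluster consists of $K_j$ and the inner intervals of colour $j$. The next lemma shows that the pins realize the bonuses, and thereby enforce the lists.

\begin{lemma} \label{lem:lists}
For an inner interval $I$, let $b(I) = \gamma(Q + r(I)H) - \beta(Q + xH)$. Then, for every colour $j$,
\begin{equation} \label{eq:field}
\aff(I,K_j) = b(I) + \gamma\, h_j(r(I)).
\end{equation}
Moreover, every optimal clustering of $G'$ equals $\mathcal{C}(c)$ for some list colouring $c$.
\end{lemma}

\begin{proof}
The pin $P(j,t)$ meets $I$ if and only if $t \leq r(I)$. So (\ref{eq:field}) follows from (\ref{eq:pins}) and Lemma \ref{lem:affinity}(a). By the choice of $Q$, we also have
\[
b(I) \geq \alpha Q - \beta xH > \gamma Z.
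\]

Consider an optimal clustering. By Lemmas \ref{lem:frames} and \ref{lem:pins}, we have $K_j \subseteq C_j$ for each $j$. Let $I$ be an inner interval, let $C$ be its cluster, and suppose that $C$ is not the cluster of any colour in the list of $I$. Choose a colour $j$ from this list and consider $\aff(I,C_j) - \aff(I, C \setminus \{I\})$. The inner intervals in $C_j \cup C$ contribute at least $-\gamma Z$ to this difference.

If $C$ is none of $C_1, C_2, C_3$, then it contains only inner intervals, and the difference is at least $b(I) - \gamma Z > 0$. If $C = C_i$ for a colour $i$ outside the list, then $h_i(r(I)) = 0$ and $h_j(r(I)) \geq Z + 1$. By (\ref{eq:field}), the difference is at least $\gamma(Z+1) - \gamma Z > 0$. In both cases, moving $I$ to $C_j$ increases the score, a contradiction.
\end{proof}

It remains to compare the list colourings. For a list colouring $c$, we use the following notation.
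\begin{itemize}
\item For $v \in V$, $g_v$ is the number of pairs of consecutive blocks of $\mathcal{G}(v)$ with equal colours, plus half the number of end blocks of $\mathcal{G}(v)$ with colour $1$.
\item For $e \in E$, $d_e$ is the number of blocks that meet the link of $e$ and have the same colour as this link.
\item $q$ is the number of pairs of links that meet and have equal colours. Thus $0 \leq q \leq m^2$.
\item For a colour $j$, $z_j$ is the total weight of the inner intervals of colour $j$.
\end{itemize}

\begin{lemma} \label{lem:score}
There is a number $S$, computable from $G$ in polynomial time, such that every list colouring $c$ satisfies
\[
\score(\mathcal{C}(c)) = S + \gamma \Bigl( W^2 \sum_{v \in V} g_v + W \sum_{e \in E} d_e + q \Bigr) - \frac{\beta}{2} \sum_{j=1}^{3} (z_j - 2nW)^2.
\]
\end{lemma}

\begin{proof}
All sums over $I$ in this proof range over the inner intervals. The pairs of vertices within the sets $K_j$, together with the pairs of copies of a single inner interval, contribute an amount $S_0$ that does not depend on $c$.

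Let $a$ be the number of end blocks of colour $1$. By (\ref{eq:field}) and the definition of the bonuses, the pairs between an inner interval $I$ and $K_{c(I)}$ contribute, over all $I$,
\[
\sum_I w(I)\, b(I) + \gamma Z(Z+1) + \gamma\, W^2\, \frac{a}{2}.
\]

Finally, consider two different inner intervals $I$ and $J$ of the same colour. They contribute $-\beta\, w(I)w(J)$, and a further $\gamma\, w(I)w(J)$ if they meet. The latter term is $\gamma W^2$ for two blocks, $\gamma W$ for a block and a link, and $\gamma$ for two links. Together with $\gamma W^2 a/2$, these terms give the expression $\gamma(\cdots)$ in the statement. The former terms add up to $-\frac{\beta}{2}\bigl(\sum_j z_j^2 - \sum_I w(I)^2\bigr)$. Since $z_1 + z_2 + z_3 = Z$, we have
\[
\sum_j z_j^2 = \sum_j (z_j - 2nW)^2 + 4nWZ - 12n^2W^2.
\]
Hence the formula holds with
\[
S = S_0 + \sum_I w(I)\, b(I) + \gamma Z(Z+1) + \frac{\beta}{2}\Bigl(\sum_I w(I)^2 - 4nWZ + 12n^2W^2\Bigr). \qedhere
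\]
\end{proof}

A gadget is \emph{regular} if its blocks are coloured, from left to right, by $\pi$ or by $\pi'$. We now show that these are the two best states of a gadget.

\begin{lemma} \label{lem:gadget}
In a list colouring, $g_v = 3$ if $\mathcal{G}(v)$ is regular, and $g_v \leq 5/2$ otherwise.
\end{lemma}

\begin{proof}
The lists of the six blocks are
\[
\{1,2\},\quad \{2,3\},\quad \{1,3\},\quad \{1,2\},\quad \{2,3\},\quad \{1,3\}.
\]
Consecutive lists have exactly one common colour, and these colours are $2,3,1,2,3$ from left to right. So no block has the same colour as two neighbouring blocks, and an end block of colour $1$ differs from its neighbour. Call a block \emph{satisfied} if it has the same colour as a neighbouring block or is an end block of colour $1$. Then $2g_v$ is the number of satisfied blocks. In $\pi$ and in $\pi'$, all six blocks are satisfied.

Conversely, suppose that all six blocks are satisfied. If the first block has colour $1$, then the second must agree with the third, so both have colour $3$. The fourth must then agree with the fifth, so both have colour $2$, and the sixth must have colour $1$. This is $\pi$. If the first block has colour $2$, then it must agree with the second. The third must then agree with the fourth, and the fifth with the sixth. This is $\pi'$.
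\end{proof}

Both patterns use each colour twice, so a link cannot distinguish the states of the gadgets that it passes over. The next lemma shows that it does compare the states at its two ends.

\begin{lemma} \label{lem:link}
Consider a list colouring in which all gadgets are regular, and let $e = uv$ be an edge. If $\mathcal{G}(u)$ and $\mathcal{G}(v)$ have the same pattern, then $d_e = 2(v-u)$. Otherwise $d_e \leq 2(v-u) + 1$, with equality if the link of $e$ has the colour of $B(v,1)$.
\end{lemma}

\begin{proof}
Let $j$ be the colour of the link. The gadgets $\mathcal{G}(u), \ldots, \mathcal{G}(v-1)$ contain exactly $2(v-u)$ blocks of colour $j$. The blocks that the link meets are obtained from the blocks of these gadgets by removing $B(u,1)$ and adding $B(v,1)$. Hence
\[
d_e = 2(v-u) - [\,c(B(u,1)) = j\,] + [\,c(B(v,1)) = j\,],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. The first block of a gadget has colour $1$ in $\pi$ and colour $2$ in $\pi'$, and the claim follows.
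\end{proof}

We are ready to relate the cuts of $G$ to the clusterings of $G'$. Let $D = \sum_{uv \in E} (v-u)$.

\begin{lemma} \label{lem:main}
$G$ has a cut with at least $k$ edges if and only if $G'$ has a clustering of score at least
\[
\tau = S + \gamma\,\bigl(3nW^2 + (2D + k)W - m^2\bigr).
\]
\end{lemma}

\begin{proof}
Take a cut of $G$ with at least $k$ edges. Colour the gadgets of one side by $\pi$ and those of the other side by $\pi'$. Give the link of each edge $uv$ the colour of $B(v,1)$, which is $1$ or $2$. This is a list colouring $c$. By Lemma \ref{lem:gadget}, $\sum_v g_v = 3n$, and by Lemma \ref{lem:link}, $\sum_e d_e \geq 2D + k$. The blocks of each colour have total weight $2nW$, so $z_j - 2nW$ is the number of links of colour $j$. Thus $\sum_j (z_j - 2nW)^2 \leq m^2$. As $q \geq 0$ and $\beta/2 \leq \gamma$, Lemma \ref{lem:score} gives $\score(\mathcal{C}(c)) \geq \tau$.

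Conversely, suppose that some clustering of $G'$ has score at least $\tau$. Then so does an optimal clustering, and by Lemma \ref{lem:lists} it equals $\mathcal{C}(c)$ for a list colouring $c$. We apply Lemma \ref{lem:score}, drop its last term, which is at most zero, and use $q \leq m^2$. This yields
\begin{equation} \label{eq:final}
0 \;\leq\; W^2 \Bigl(\sum_{v} g_v - 3n\Bigr) + W \Bigl(\sum_{e} d_e - 2D - k\Bigr) + 2m^2.
\end{equation}

Assume that some gadget is not regular. Then $\sum_v g_v \leq 3n - 1/2$ by Lemma \ref{lem:gadget}. There are only $6n$ blocks, so $\sum_e d_e \leq 6nm$. Since $W/2 = 8nm^2 \geq 6nm + 2$, the right-hand side of (\ref{eq:final}) is at most
\[
-\frac{W^2}{2} + 6nmW + 2m^2 \;\leq\; -2W + 2m^2 \;<\; 0.
\]
This is impossible, so all gadgets are regular.

Split $V$ into two sides according to the patterns of the gadgets, and let $y$ be the number of edges between the sides. By Lemma \ref{lem:link}, $\sum_e d_e \leq 2D + y$. Now (\ref{eq:final}) gives $0 \leq W(y - k) + 2m^2$. As $W > 2m^2$ and $y - k$ is an integer, we conclude that $y \geq k$.
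\end{proof}

The length of the link of $uv$ is $13(v-u) - 2$. To bound the interval count of $G'$, we need instances of \textsc{Max Cut} in which $v - u$ takes few values. We obtain them by the standard method of subdividing edges along a grid; see \cite{diester} for a related construction.

\begin{lemma} \label{lem:spans}
\textsc{Max Cut} is NP-hard on graphs with vertex set $\{1, \ldots, n\}$ in which $v - u$ takes at most three values over all edges $uv$.
\end{lemma}

\begin{proof}
Let $G_0$ be a cubic graph with vertices $1, \ldots, n_0$ and edges $e_1, \ldots, e_{m_0}$, and let $L = 12n_0 + 4$. The vertices of the new graph are the points $(a,b)$ with column $1 \leq a \leq L$ and row $0 \leq b \leq m_0$. The point $(a,b)$ gets the number $bL + a$. We identify the vertex $i$ of $G_0$ with $(12i, 0)$, and we assign the columns $12i - 4$, $12i$ and $12i + 4$ to the three edges at $i$, one to each.

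Let $a < a'$ be the two columns assigned to $e_b$. We replace $e_b$ by a path between its ends. The path runs along row $0$ to $(a,0)$ in steps of two, and then up column $a$ to $(a,b)$ in steps of one. In row $b$ it visits the columns $a+1, a+3, \ldots, a'-1$ and $a'$. It then descends to $(a',0)$ and follows row $0$ to the other end of $e_b$ in the same way. If this path has an even number of edges, we insert the point $(a+2, b)$ between $(a+1,b)$ and $(a+3,b)$. Points on no path are isolated vertices.

The paths are internally disjoint. Indeed, the assigned columns are distinct multiples of four. The other points of the path of $e_b$ in row $b$ lie in columns that are not multiples of four, and each point $(12i \pm 2, 0)$ lies on just one path. The numbers of two adjacent points differ by $1$, $2$ or $L$.

Every path has an odd number $\ell$ of edges. The largest number of its edges that can be cut is $\ell$ if its ends are on opposite sides, and $\ell - 1$ otherwise. So the maximum cut of the new graph exceeds that of $G_0$ by exactly the sum of the numbers $\ell - 1$. The lemma follows from the hardness of \textsc{Max Cut} on cubic graphs.
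\end{proof}

\begin{theorem} \label{thm:main}
\textsc{Cluster Editing} is NP-complete on interval graphs. More generally, for all fixed positive integers $\alpha$ and $\beta$, the problem $(\alpha,\beta)$-\textsc{Cluster Editing} is NP-complete on interval graphs of interval count at most seven. For every fixed $p \geq 3$, the same holds if the clustering must have exactly $p$ clusters, or at most $p$ clusters.
\end{theorem}

\begin{proof}
The cost of a given clustering can be computed in polynomial time, so all these problems are in NP. Take an instance $(G,k)$ as in Lemma \ref{lem:spans} and construct $G'$. By Lemma \ref{lem:main}, $G$ has a cut with at least $k$ edges if and only if $G'$ has a clustering of cost at most $\lfloor \alpha|E'| - \tau \rfloor$. Both $G'$ and this bound are computable in polynomial time.

The blocks and the intervals $A_j$ and $A'_j$ have length $2$. The intervals $M_j$ and $N_j$ and the pins of colour $j$ have length $2x_j$. The links have at most three lengths. So $G'$ has interval count at most seven.

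For the last statement, add $p - 3$ intervals of length $2$ and weight $1$ that meet no other interval. In an optimal clustering each of them forms a cluster by itself, since otherwise separating it would lower the cost. The other clusters form an optimal clustering of $G'$, and there are exactly three of them by Lemma \ref{lem:lists}. Hence the optimal cost is unchanged and is attained with exactly $p$ clusters. Requiring exactly $p$ or at most $p$ clusters therefore does not change the answer.
\end{proof}

\section{Concluding Remarks}

We have shown that \textsc{Cluster Editing} is NP-complete on interval graphs, and hence on their superclasses such as strongly chordal graphs and circular-arc graphs. Together with \cite{konstantinidis}, Theorem \ref{thm:main} classifies the problem on interval graphs by the fixed rational ratio of the two costs. It is NP-complete whenever this ratio is positive and finite. It is solvable in polynomial time when insertions are forbidden, and it is trivial when deletions are forbidden or one of the operations is free.

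Our reduction does not cover the case of two clusters. The frames and pins work equally well with two colours, but the gadget does not. Its two states use every colour equally often and are held together by attraction alone, and we use the third colour to achieve this. We also do not know the smallest interval count for which \textsc{Cluster Editing} is NP-complete. Unless $\mathrm{P} = \mathrm{NP}$, it lies between two and seven.

Approximation is another direction. The optimal clusterings of our instances have a fixed number of clusters, so for $\alpha = \beta$ the approximation scheme of Giotis and Guruswami \cite{giotis} applies to them. It would be interesting to know if \textsc{Cluster Editing} has a polynomial time approximation scheme on all interval graphs.

\end{document}
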